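\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\underline{\partial}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\tv}{\tilde v}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}

\title[Plane waves in 2D]{Stability and blow-up of plane waves for 2D null-form wave systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study plane waves of arbitrary amplitude for semilinear wave systems with null-form nonlinearities. In three space dimensions Anderson and Zbarsky proved their stability under a condition on the linearized equation. We show that this criterion is false in two space dimensions: an arbitrarily small plane wave satisfying it can blow up under arbitrarily small compactly supported perturbations. We then identify a second, nonlinear condition. The two conditions together are necessary and sufficient for global existence with a uniformly bounded vector field energy. In particular, plane wave maps of finite width from $\R^{1+2}$ into any Riemannian manifold are asymptotically stable.
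\end{abstract}

\maketitle

\section{Introduction}

Let $(t,x,y)$ be the coordinates of $\R^{1+2}$, $r=\sqrt{x^2+y^2}$ and $\square=\pa_t^2-\pa_x^2-\pa_y^2$. Our subject is the system
\begin{equation}\label{eq}
\square\phi^i=g^{\alpha\beta}_{ijk}(\phi)\,\pa_\alpha\phi^j\pa_\beta\phi^k,\qquad \phi=(\phi^1,\dots,\phi^m),
\end{equation}
where repeated indices are summed. The coefficients are smooth and obey the null condition: $g^{\alpha\beta}_{ijk}\omega_\alpha\omega_\beta=0$ for every null covector $\omega$. Thus the right side is a combination of the null forms
\[
Q_0(w_1,w_2)=\pa_tw_1\pa_tw_2-\nabla w_1\cdot\nabla w_2,\qquad
Q_{\alpha\beta}(w_1,w_2)=\pa_\alpha w_1\pa_\beta w_2-\pa_\beta w_1\pa_\alpha w_2 .
\]
In the variables $u=t-x$, $v=t+x$ we have $\square=4\pa_u\pa_v-\pa_y^2$, and \eqref{eq} reads
\begin{equation}\label{equv}
\square\phi=b(\phi)(\phi_u,\phi_v)-\tfrac14b(\phi)(\phi_y,\phi_y)+c(\phi)(\phi_u,\phi_y)+d(\phi)(\phi_v,\phi_y).
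\end{equation}
Here $b(\phi),c(\phi),d(\phi):\R^m\times\R^m\to\R^m$ are bilinear, and $c,d$ are antisymmetric. Every function of $u$ is a solution. By a \emph{plane wave} we mean a solution $f(u)$ with $f'\in C_c^\infty(\R;\R^m)$. No smallness is assumed. We ask whether $f$ is stable for data
\begin{equation}\label{data}
(\phi,\pa_t\phi)|_{t=0}=(f(-x)+\psi_0,\ f'(-x)+\psi_1),\qquad \psi_0,\psi_1\in C_c^\infty(\R^2).
\end{equation}

When $f=0$ this is the classical small data problem. It was solved in three space dimensions by Christodoulou \cite{Chr} and Klainerman \cite{Kl}. In two dimensions, where free waves decay only like $t^{-1/2}$, the basic result is due to Alinhac \cite{Al}; see \cite{Ka,Zha} for semilinear and more general equations. Dong, LeFloch and Lei \cite{DLL} and Li \cite{Li} later proved that the top-order energy of Alinhac's solutions stays bounded.

A nonzero plane wave does not decay, and it travels forever with a part of the perturbation. In \cite{AZ}, Anderson and Zbarsky studied \eqref{eq} with constant coefficients in $\R^{1+3}$. They proved stability under a condition (their Condition 1) which removes the transverse first derivatives from the linearized equation, and linear instability in generic cases where it fails. For the membrane equation, stability of plane waves was proved by Abbrescia and Wong \cite{AW} in dimensions at least three. Their argument loses too much decay in dimension two, where that equation was treated by Liu and Zhou \cite{LZ}. One-dimensional systems were considered in \cite{CS}. For two-dimensional wave maps, stability is known for dispersive backgrounds \cite{Wo} and for certain totally geodesic backgrounds which lead to wave--Klein--Gordon systems \cite{DW}. To our knowledge, the stability of plane waves for the systems \eqref{eq} in two dimensions has remained open. We show here that the answer differs from the three-dimensional one.

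Following \cite{AZ}, define matrices $A(u)$, $M(u)$ and the renormalized perturbation $\ga$ by
\begin{equation}\label{renorm}
A\xi=\tfrac14b(f)(f',\xi),\qquad M'=AM,\quad M=I\ \text{ near }u=-\infty,\qquad \phi=f(u)+M(u)\ga .
\end{equation}
The matrix $M$ is invertible, and it is constant for large $u$. Consider the following two conditions, required for all $u\in\R$ and $\xi,\eta\in\R^m$:
\begin{align}
&c(f)(f',\eta)=0,\tag{N1}\label{N1}\\
&(Dc(f)\xi)(f',\eta)+c(f)(A\xi,\eta)=0.\tag{N2}\label{N2}
\end{align}
The first is the coordinate-free form of the Anderson--Zbarsky condition. It says that the linearized equation is $\square\ga=0$. The second has no counterpart in \cite{AZ}.

We use the vector fields
\[
L_x=t\pa_x+x\pa_t,\qquad L_y=t\pa_y+y\pa_t,\qquad N=u\pa_y+2y\pa_v .
\]
The symbol $Z^I$ denotes a product of $|I|$ fields from $\{\pa_t,\pa_x,\pa_y,L_x,N\}$, and
\[
W_n=\{L_y^jZ^I:\ j\in\{0,1\},\ j+|I|\le n\}.
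\]
Our first result is a classification.

\begin{thm}\label{thm1}
Let $f$ be a plane wave and let $n\ge3$. The following are equivalent.
\begin{enumerate}
\item[(i)] Conditions \eqref{N1} and \eqref{N2} hold.
\item[(ii)] For every $\rho>0$ there are $\ep_0,C>0$ with the following property. If $\psi_0,\psi_1$ are supported in $\{r\le\rho\}$ and $\ep=\|\psi_0\|_{H^{n+1}}+\|\psi_1\|_{H^n}\le\ep_0$, then \eqref{eq}, \eqref{data} has a smooth solution for all $t\ge0$, and
\begin{equation}\label{unif}
\sup_{t\ge0}\sum_{\Ga\in W_n}\|\pa\Ga\ga(t)\|_{L^2(\R^2)}\le C\ep .
\end{equation}
\end{enumerate}
When they hold and $\ep$ is small, the perturbation $\psi=\phi-f$ also satisfies
\begin{equation}\label{decay}
\|\pa\psi(t)\|_{H^n}\le C\ep,\qquad |\pa\psi|\le C\ep\langle t\rangle^{-\frac12}\langle t-r\rangle^{-\frac12},\qquad |\psi|\le C\ep\langle t\rangle^{-\frac18},
\end{equation}
and there is a free wave $\ga_+$ with $\|\pa(\ga-\ga_+)(t)\|_{L^2}\to0$ as $t\to\infty$.
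\end{thm}

The second result shows that more than the bound \eqref{unif} is at stake. Without \eqref{N2}, global existence itself can fail.

\begin{thm}\label{thm2}
Consider the constant coefficient null-form system
\begin{equation}\label{example}
\square\phi^1=0,\qquad \square\phi^2=4Q_{uv}(\phi^1,\phi^2),\qquad
\square\phi^3=Q_{uy}(\phi^4,\phi^2),\qquad \square\phi^4=Q_{uy}(\phi^4,\phi^3).
\end{equation}
Fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[0,3]$. For small $\kappa>0$ let $f=(\log(1+\kappa u\chi(u)),0,0,0)$. Then \eqref{N1} holds. However, for all small $\ep>0$ there are perturbations $\psi_0,\psi_1$, supported in $\{r\le4\}$ and of size $O_k(\ep)$ in $C^k$ for every $k$, whose solution blows up before the time $\exp(512\,\kappa^{-1}\ep^{-2})$.
\end{thm}

The same system and the same wave, regarded in $\R^{1+3}$, satisfy Condition 1 of \cite{AZ}. The wave is therefore stable there.

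\begin{cor}\label{cor}
All plane waves of \eqref{eq}, in all directions of propagation, have property \textup{(ii)} if and only if the nonlinearity involves only $Q_0$. In particular, every plane wave map from $\R^{1+2}$ into a Riemannian manifold is asymptotically stable in the sense of Theorem \ref{thm1}.
\end{cor}

\begin{rem}
The exponent $\frac18$ in \eqref{decay} has not been optimized. We do not prove a lifespan lower bound matching Theorem \ref{thm2}. Failure of \eqref{N2} need not cause blow-up in every system: if the last equation of \eqref{example} is replaced by $\square\phi^4=0$, one gets a chain of linear equations.
\end{rem}

The proofs proceed in the following steps.

Step 1. The critical term. The wave meets the perturbation in a region $\Sigma$ where $|u|\lesssim1$ and $|y|\lesssim t^{1/2}$. There a free wave has sizes $\ga\sim t^{-1/2}$, $\ga_y\sim t^{-1}$, $\ga_v\sim t^{-3/2}$. Under \eqref{N1} the equation for $\ga$ still contains a term $\ga\ga_y$. It has the same size $t^{-3/2}$ as the linear terms $\ga_{uv}$ and $\ga_{yy}$, whereas in three dimensions it is smaller than these by $t^{-1/2}$. Condition \eqref{N2} removes exactly this term.

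Step 2. One transverse boost. The fields $Z$ preserve the class of functions of $u$, while $L_y$ costs $t^{1/2}$ when it falls on the wave. This cost was observed in \cite{AW,AZ}, and the number of weighted fields is also limited in \cite{AZ}. We commute with $L_y$ only once. A Sobolev inequality with mixed derivatives on the hyperboloids $s=\sqrt{t^2-r^2}=\mathrm{const}$ still gives the full decay.

Step 3. A growing auxiliary norm. We bound the top-order energy through a norm which contains one more vector field and is allowed to grow. This idea comes from \cite{DLL,Li}. As in \cite{DLL}, our auxiliary norm is the conformal energy. Here it may grow like $s^{3/4}$, and the usual $L^2$ bound derived from it is too weak in $\Sigma$. Lemma \ref{lem:strip} gains a full power of $s$ there by integrating along the parabolic scaling $2v\pa_v+y\pa_y$.

Step 4. Necessity. If \eqref{N1} or \eqref{N2} fails, the moment $\int y\ga\,dy$ grows faster than \eqref{unif} permits.

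Step 5. Blow-up. The system \eqref{example} has exact solutions built from one even and one odd profile in $y$. The two profiles amplify each other and become infinite at a finite value of $\log t$.

Section 2 contains the linear tools. Sections 3 and 4 prove the two implications of Theorem \ref{thm1} and the corollary. Section 5 proves Theorem \ref{thm2}.

\section{Preliminaries}

\subsection*{Notation}
We write $\pa=(\pa_t,\pa_x,\pa_y)$, $L=(L_x,L_y)$, $X=(x,y)$, $S=t\pa_t+X\cdot\nabla$ and $\langle t\rangle=(1+t^2)^{1/2}$. Constants in $\lesssim$ and $\sim$ may depend on the system and on $f,\rho,n$. The rotation field is
\[
\Omega=x\pa_y-y\pa_x=t^{-1}(xL_y-yL_x)=L_y-N .
\]
We have $[L_x,L_y]=L_y-N$ and $[L_y,N]=L_x$, and each $[L_y,\pa_\alpha]$ is a translation. Hence a product of at most $n$ fields $Z$, $L_y$ that contains $L_y$ at most once is a linear combination of elements of $W_n$. We call these elements \emph{words}, and put $|w|_k=\sum_{\Ga\in W_k}|\Ga w|$.

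In Sections 2--4 we translate time so that the data are given at $t_0=\rho+2$. This replaces the norm in \eqref{unif} by an equivalent one. By finite speed of propagation, $\ga$ is supported in
\[
\cK=\{t\ge t_0,\ r\le t-1\}.
\]
Fix $R\ge t_0$ such that $f'(u)=0$ for $u\ge R$. Set $\Sigma=\cK\cap\{u\le R\}$ and $s=\sqrt{t^2-r^2}$. In $\cK$ we have $u\ge1$ and $s\le t\le s^2$. Since $s^2+y^2=uv$,
\begin{equation}\label{geom}
t\sim s^2,\qquad |y|\le\sqrt{2R}\,s\qquad\text{in }\Sigma .
\end{equation}
We will often use the identities
\begin{equation}\label{frame}
2t\pa_v=L_x+u\pa_t,\qquad t\pa_y=L_y-y\pa_t .
\end{equation}

For $s\ge s_0:=t_0$ let $\cH_s$ be the hyperboloid $t=\sqrt{s^2+r^2}$, parametrized by $X$. The norms of $L^2(\cH_s,dX)$ and $L^2(\cH_s\cap\Sigma,dX)$ are denoted by $\|\cdot\|$ and $\|\cdot\|_\Sigma$. The coordinate derivatives in the chart $(s,X)$ are $\pa_s=\frac st\pa_t$ and $\ud=t^{-1}L$. In this chart
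\begin{equation}\label{boxs}
S=s\pa_s+X\cdot\ud,\qquad \square=\pa_s^2+\frac2s(X\cdot\ud+1)\pa_s-\ud\cdot\ud .
\end{equation}
Define
\begin{gather*}
Kw=s\pa_sw+2X\cdot\ud w+w,\qquad
E(w)^2=\|\pa_sw\|^2+\|\ud w\|^2,\qquad \cC(w)^2=\|Kw\|^2+s^2\|\ud w\|^2,\\
e(w)=\frac st|\pa w|+\frac1t|Lw|,\qquad h(w)=\frac st\big(|w|+|Sw|+|Lw|\big).
\end{gather*}
In Lemmas \ref{lem:energy}--\ref{lem:null} all functions are smooth and supported in $\cK$. The first lemma is known (see \cite{MH,Wo,Ma}); we include its short proof.

\begin{lem}[Energy and conformal energy]\label{lem:energy}
We have $\frac d{ds}E(w)\le\|\square w\|$ and $\frac d{ds}\cC(w)\le s\|\square w\|$. Moreover,
\[
\|e(w)\|\lesssim E(w),\qquad
\|h(w)\|\lesssim\|w\|_{L^2(\cH_{s_0})}+\cC(w)+\int_{s_0}^s\cC(w)(\sigma)\frac{d\sigma}\sigma .
\]
\end{lem}

\begin{proof}
In two dimensions $\int g\,(X\cdot\ud+1)g\,dX=0$. Multiplying \eqref{boxs} by $\pa_sw$ therefore gives $\frac12\frac d{ds}E^2=\int\pa_sw\,\square w$. Next, \eqref{boxs} can be written as $s\square w=\pa_sKw-s\,\ud\cdot\ud w$, and
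\[
\int\ud w\cdot\ud Kw\,dX=\frac s2\frac d{ds}\|\ud w\|^2+\|\ud w\|^2 .
\]
Hence $\frac12\frac d{ds}\cC^2=\int s\,Kw\,\square w$. The bound for $e(w)$ follows from $\nabla=\ud-\frac Xt\pa_t$. Finally, $\pa_s(s/t)=r^2/t^3$, so
\[
\frac s2\frac d{ds}\Big\|\frac stw\Big\|^2
=\int\frac{s^2}{t^2}\,w\Big(Kw-2X\cdot\ud w-\frac{s^2}{t^2}w\Big)dX\le3\Big\|\frac stw\Big\|\,\cC(w).
\]
This bounds $\|\frac stw\|$. For the other terms of $h(w)$, use $\frac stLw=s\ud w$ and $Sw=Kw-X\cdot\ud w-w$.
\end{proof}

In $\Sigma$ the weight $s/t$ in $h$ is comparable to $s^{-1}$. The next lemma removes it.

\begin{lem}[Estimate in the interaction region]\label{lem:strip}
We have
\[
\|w\|_\Sigma\lesssim s^{\frac12}\Big(\|w\|_{L^2(\cH_{s_0})}+\int_{s_0}^s\sigma^{-\frac32}\,\cC(w)(\sigma)\,d\sigma\Big).
\]
\end{lem}

\begin{proof}
Use the coordinates $(s,u,\eta)$, where $\eta=y/s$. Let $(u,\eta)$ range over the fixed rectangle $D=[1,R]\times[-\sqrt{2R},\sqrt{2R}]$, which covers $\Sigma$ by \eqref{geom}. Since $v=s^2(1+\eta^2)/u$, on this rectangle
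\[
dX=\frac{ts}u\,du\,d\eta\sim s^3\,du\,d\eta .
\]
At fixed $(u,\eta)$ we have $s\frac d{ds}=2v\pa_v+y\pa_y=S+L_x$. Consequently
\[
\frac d{ds}(sw)=(S+L_x+1)w=Kw+u\,\ud_xw-y\,\ud_yw .
\]
On $D$ the right side is $O(|Kw|+s|\ud w|)$. Thus $\frac d{ds}\|sw\|_{L^2(D)}\lesssim s^{-3/2}\cC(w)$. It remains to integrate and to note that $\|w\|_\Sigma\sim s^{1/2}\|sw\|_{L^2(D)}$.
\end{proof}

\begin{lem}[Sobolev inequalities with one transverse boost]\label{lem:sob}
Write $|L_x^{\le1}g|=|g|+|L_xg|$, and similarly for $L_y$. Then
\begin{gather}
\sup_{\cH_s}t|g|\lesssim\sum_{i,j\le1}\|L_x^iL_y^jg\|,\label{sob1}\\
\|tg_1g_2\|\lesssim\|L_x^{\le1}g_1\|\,\|L_y^{\le1}g_2\|,\qquad
\|tg_1g_2\|_\Sigma\lesssim\|L_x^{\le1}g_1\|_\Sigma\,\|L_y^{\le1}g_2\|.\label{sob2}
\end{gather}
If $g$ is one of the components $\frac st\pa_\alpha w$, $\frac1tL_xw$, $\frac1tL_yw$ of $e(w)$, then for $i,j\le1$
\begin{equation}\label{sob3}
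|L_x^iL_y^jg|\lesssim\sum_{i'\le i,\,j'\le j}e(L_x^{i'}L_y^{j'}w).
\end{equation}
The same holds for the components of $h(w)$, with $h$ on the right side.
\end{lem}

\begin{proof}
To get \eqref{sob1}, integrate the identity
\[
\ud_x\ud_y(t^2g^2)=\frac{4y}tgL_xg+\frac{2x}tgL_yg+2L_xg\,L_yg+2gL_xL_yg .
\]
Next, along $\cH_s$,
\[
tg_1^2(x,y)\le\int_x^\infty(g_1^2+2|g_1L_xg_1|)\,dx',\qquad
tg_2^2(x,y)\le\int_\R(g_2^2+2|g_2L_yg_2|)\,dy' .
\]
Multiplying and integrating gives the first bound in \eqref{sob2}. On $\cH_s$ the function $u$ decreases as $x$ increases. So if $(x,y)$ lies in $\Sigma$, the first integral involves only points with $u\le R$. This gives the second bound.

For \eqref{sob3}, note that $Ls=0$, $Lt=X$ and $L_xy=0$. Hence $|L_x^iL_y^j\omega|\lesssim\omega$ for $\omega=s/t$ and $\omega=1/t$. Now move the first-order field in the definition of $g$ to the left of $L_x^iL_y^j$. Commutators of $L$ with translations are translations, and $S$ commutes with $L$. The fields $L_x,L_y,\Omega$ span a Lie algebra, and $|\Omega w|\lesssim|Lw|$.
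\end{proof}

\begin{lem}[Null forms]\label{lem:null}
Let $Q$ be a null form with constant coefficients. If $V$ is a field $Z$ or $L_y$, then
\[
VQ(w_1,w_2)=Q(Vw_1,w_2)+Q(w_1,Vw_2)+\tilde Q(w_1,w_2)
\]
for another such null form $\tilde Q$. Moreover,
\begin{align}
|Q(w_1,w_2)|&\lesssim\frac{s^2}{t^2}|\pa w_1||\pa w_2|+\frac1t\big(|Lw_1||\pa w_2|+|\pa w_1||Lw_2|\big),\label{null1}\\
|Q(w_1,w_2)|&\lesssim\min\Big\{\frac ts\,e(w_1)e(w_2),\ \frac t{s^2}\big(h(w_1)e(w_2)+e(w_1)h(w_2)\big)\Big\}.\label{null2}
\end{align}
\end{lem}

\begin{proof}
The flow of $V$ consists of Poincar\'e transformations, which preserve the space of null forms. This gives the first claim. For \eqref{null1}, substitute $\nabla=t^{-1}L-\frac Xt\pa_t$. The coefficient of $\pa_tw_1\pa_tw_2$ is then $s^2/t^2$ for $Q_0$ and zero for $Q_{\alpha\beta}$. Estimate \eqref{null2} follows from \eqref{null1} and the identity $\frac{s^2}t\pa_t=S-\frac Xt\cdot L$.
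\end{proof}

The last lemma records some exact formulas. When $a$ does not depend on $\tau$, the function $[a]$ below is a classical free wave of Bateman type \cite{Ba}.

\begin{lem}[Even and odd profiles]\label{lem:exact}
Fix $v_0\in\R$. In the region $\tv:=v+v_0>0$ put
\[
\tau=\log\tv,\qquad U=u-\frac{y^2}{\tv},\qquad [a]=\tv^{-\frac12}a(\tau,U),\qquad \{z\}=y\,\tv^{-1}z(\tau,U).
\]
For smooth $a,z,\Phi$ and $\beta=\beta(u)$ we have
\begin{align*}
\square[a]&=4\tv^{-\frac32}a_{U\tau},& Q_{uy}([a],\{z\})&=\tv^{-\frac32}a_Uz,\\
\square\{z\}&=y\tv^{-2}(4z_{U\tau}+2z_U),& Q_{uy}([a],\beta[\Phi])&=2y\tv^{-2}\beta'\,\Phi\,a_U .
\end{align*}
\end{lem}

\begin{proof}
Direct differentiation gives
\[
\pa_y^2[a]=-2\tv^{-\frac32}a_U+4y^2\tv^{-\frac52}a_{UU},\qquad 4\pa_u\pa_v[a]=\pa_y^2[a]+4\tv^{-\frac32}a_{U\tau}.
\]
For $\square\{z\}$, use $\{z\}=y[e^{-\tau/2}z]$ and $\square(yw)=y\square w-2w_y$. Finally, the field $Y=\tv\pa_y+2y\pa_u$ annihilates $\tv$ and $U$. Therefore $Q_{uy}([a],w)=\tv^{-3/2}a_U\,Yw$. We have $Y\{z\}=z$ and $Y(\beta[\Phi])=2y\beta'[\Phi]$.
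\end{proof}

\section{Proof of Theorem \ref{thm1}: stability}

\subsection{The renormalized equation}
By \eqref{renorm}, $\phi_u=f'+AM\ga+M\ga_u$ and $\square\phi=M\square\ga+b(f)(f',M\ga_v)$. Let $\mathcal Q$ denote the right side of \eqref{equv} with $(\phi_u,\phi_v,\phi_y)$ replaced by $(M\ga_u,M\ga_v,M\ga_y)$. Then
\begin{equation}\label{eqga}
M\square\ga=\mathcal Q+\big[b(\phi)(f'+AM\ga,M\ga_v)-b(f)(f',M\ga_v)\big]+c(\phi)(f'+AM\ga,M\ga_y).
\end{equation}
The term $\mathcal Q$ is a combination of null forms in $\ga$. In the bracket, the coefficient of $\ga_v$ vanishes at $\ga=0$. Conditions \eqref{N1} and \eqref{N2} say precisely that the coefficient of $\ga_y$ in the last term is $O(|\ga|^2)$.

For the rest of this section assume (i). By Taylor's formula, and with component indices and finite sums suppressed,
\begin{equation}\label{F}
\square\ga=F=P(u,\ga)\,Q(\ga,\ga)+B_1(u,\ga)\,\ga\,\ga_v+B_2(u,\ga)\,\ga\,\ga\,\ga_y .
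\end{equation}
The coefficients are smooth, and $\pa_uP=B_1=B_2=0$ for $u\ge R$.

\subsection{The bootstrap assumption}
For small $\ep$, local theory gives a solution on $t_0\le t\le t_0^2$ whose derivatives of order at most $n+1$ are $O(\ep)$ in $L^2(\R^2)$. This slab contains $\cK\cap\{s\le s_0\}$. Apply the energy identity between $\{t=t_0\}$ and $\cH_{s_0}$, and then Poincar\'e's inequality. This gives
\[
E(\Ga\ga)+\cC(\Ga\ga)+\|\Ga\ga\|\lesssim\ep\qquad\text{at }s=s_0,\quad\Ga\in W_n .
\]
Let $\Lambda$ be a large constant and $\delta=\Lambda\ep\le1$. Assume that
\begin{equation}\label{boot}
\sum_{\Ga\in W_n}\big(E(\Ga\ga)+s^{-\frac34}\cC(\Ga\ga)\big)\le\delta,\qquad s_0\le s<s_1 .
\end{equation}
The implicit constants below do not depend on $\Lambda$ or $s_1$. We call a list of words \emph{admissible} if their total length is at most $n$ and at most one of them contains $L_y$. Note that $\lfloor n/2\rfloor\le n-2$, because $n\ge3$.

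\begin{lem}[Decay estimates]\label{lem:decay}
Under \eqref{boot} we have
\begin{align}
&\|e(\Ga\ga)\|\lesssim\delta,\qquad \|h(\Ga\ga)\|+\|\Ga\ga\|_\Sigma\lesssim\delta s^{\frac34},&&\Ga\in W_n;\label{d1}\\
&t\,e(Z^I\ga)\lesssim\delta,\qquad t\,h(Z^I\ga)\lesssim\delta s^{\frac34},&&|I|\le n-2;\label{d2}\\
&|\Ga\ga|\lesssim\delta,&&\Ga\in W_{n-1};\label{d3}\\
&|Z^I\ga|\lesssim\delta s^{-1}\quad\text{in }\Sigma,&&|I|\le n-2;\label{d4}\\
&\|t\,e(\Ga\ga)\,h(\Ga'\ga)\|\lesssim\delta^2s^{\frac34},&&(\Ga,\Ga')\text{ admissible}.\label{d5}
\end{align}
\end{lem}

\begin{proof}
Lemmas \ref{lem:energy} and \ref{lem:strip} give \eqref{d1}. Then \eqref{sob1} and \eqref{sob3} give \eqref{d2}. In particular $|\ga|\lesssim\delta s^{-1/4}$. A nontrivial word in $W_{n-1}$ has the form $VZ^I$, where $|I|\le n-2$ and $V$ is a field $Z$ or $L_y$. Since $|Vw|\lesssim t\,e(w)$, we get \eqref{d3}.

For $|I|\le n-2$, \eqref{d2} gives $|\pa_tZ^I\ga|\lesssim\delta s^{-1}\le\delta t^{-1/2}$. By local theory this also holds for $s\le s_0$. Start at a point of $\Sigma$ and integrate backward in $t$ at fixed $X$. Within time $R$ we reach either the boundary $r=t-1$ or the initial slice. Hence $|Z^I\ga|\lesssim\delta t^{-1/2}$, which is \eqref{d4}.

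In \eqref{d5} the shorter word has length at most $n-2$. If it does not contain $L_y$, use \eqref{d2} for it and \eqref{d1} for the other word. If it contains $L_y$, the other word is some $Z^I$ with $|I|\le n-1$. We then use \eqref{sob2} and \eqref{sob3}, placing $L_x$ on the shorter word and $L_y$ on $Z^I$. All resulting products of fields lie in the span of $W_n$, so \eqref{d1} applies.
\end{proof}

\subsection{The nonlinear estimate}

\begin{lem}\label{lem:F}
Under \eqref{boot}, $\|\Ga F\|\lesssim\delta^2s^{-5/4}$ for every $\Ga\in W_n$.
\end{lem}

\begin{proof}
We have $Zu\in\{0,\pm1,-u\}$. Moreover $[Z,\pa_v]$ is a constant multiple of $\pa_v$, and so is $[Z,\pa_y]$. On the other hand,
\begin{equation}\label{Ly}
L_yu=y,\qquad[L_y,\pa_v]=-\tfrac12\pa_y,\qquad[L_y,\pa_y]=-\pa_t .
\end{equation}
Apply $\Ga$ to \eqref{F} and use the chain rule and Lemma \ref{lem:null}. Up to bounded coefficients, the terms in which \eqref{Ly} is not used are
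\begin{align*}
T_1&=\Ga_1\ga\cdots\Ga_k\ga\;Q(\Ga'\ga,\Ga''\ga),&&k\ge0,\\
T_2&=\Ga_1\ga\cdots\Ga_k\ga\;\pa_v\Ga'\ga,&&k\ge1,\\
T_3&=\Ga_1\ga\cdots\Ga_k\ga\;\pa_y\Ga'\ga,&&k\ge2.
\end{align*}
In each of them the list of words is admissible. Put $\Pi_k=|Z^{I_1}\ga|\cdots|Z^{I_k}\ga|$. Since $|y|\lesssim s$ in $\Sigma$, the terms produced by \eqref{Ly} are bounded by
\begin{align*}
T_4&=s\,\Pi_k\,|Q(Z^J\ga,Z^{J'}\ga)|,&&k\ge0,\\
T_5&=\Pi_k\big(s|\pa_vZ^J\ga|+|\pa_yZ^J\ga|\big),&&k\ge1,\\
T_6&=\Pi_k\big(s|\pa_yZ^J\ga|+|\pa_tZ^J\ga|\big),&&k\ge2.
\end{align*}
In each of these the total length is at most $n-1$. The terms $T_2,\dots,T_6$ occur only in $\Sigma$. By \eqref{d1}, any term bounded there by $\delta s^{-2}|\ga|_n$ satisfies the required estimate.

\smallskip
Case 1: $T_1$. If all $\Ga_l$ lie in $W_{n-1}$, then \eqref{d3}, \eqref{null2} and \eqref{d5} give $\|T_1\|\lesssim s^{-2}\delta^2s^{3/4}$. Otherwise one $\Ga_l$ has length $n$ and all other words are trivial. By \eqref{null2} and \eqref{d2}, $|Q(\ga,\ga)|\lesssim\delta^2(ts)^{-1}$. Thus $|T_1|\lesssim\delta^2s^{-2}h(\Ga_l\ga)$, and \eqref{d1} applies.

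\smallskip
Case 2: $T_2$. Let $j$ be the length of $\Ga'$. If $j\le n-1$, then \eqref{frame} gives $|\pa_v\Ga'\ga|\lesssim s^{-2}|\ga|_{j+1}$. We are left with at least two factors, of total order at most $n+1$. At most one has order $n$, so \eqref{d3} gives $|T_2|\lesssim\delta s^{-2}|\ga|_n$. If $j=n$, the other words are trivial. Then \eqref{frame} and \eqref{d4} give
\[
|T_2|\lesssim\delta s^{-2}\big(e(\Ga'\ga)+h(\Ga'\ga)\big),
\]
which suffices by \eqref{d1}.

\smallskip
Case 3: $T_3$. By \eqref{geom} and \eqref{frame}, $|\pa_yw|\lesssim e(w)$ in $\Sigma$. If $\Ga'=Z^J$ with $|J|\le n-2$, then \eqref{d2} and \eqref{d3} give $|T_3|\lesssim\delta s^{-2}|\ga|_n$. Otherwise $\Ga'$ contains $L_y$ or has length at least $n-1$. In both cases all $\Ga_l$ lie in $W_{n-1}$, and one of $\Ga_1,\Ga_2$ is some $Z^I$ with $|I|\le n-2$. Say it is $\Ga_1$. By \eqref{d4},
\[
|T_3|\lesssim\delta s^{-1}|\Ga_2\ga|\,e(\Ga'\ga)\le\delta s^{-2}\,t\,h(\Ga_2\ga)\,e(\Ga'\ga).
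\]
Now use \eqref{d5}.

\smallskip
Case 4: $T_4$. We have $\Pi_k\lesssim1$. By \eqref{null1} and symmetry, it suffices to show
\[
\big\|\,|\ga|_{|J|+1}\,\pa Z^{J'}\ga\big\|_\Sigma\lesssim\delta^2s^{-\frac14},\qquad|J|+|J'|\le n-1 .
\]
If $|J'|\le n-2$, this follows from $|\pa Z^{J'}\ga|\lesssim\delta s^{-1}$ and \eqref{d1}. If $|J'|=n-1$, then $|J|=0$. Since $|\pa w|\le\frac ts\,e(w)$, the second inequality in \eqref{sob2} bounds the left side by a constant times
\[
s^{-1}\big\||\ga|_2\big\|_\Sigma\,\big(\|e(Z^{J'}\ga)\|+\|e(L_yZ^{J'}\ga)\|\big)\lesssim\delta^2s^{-\frac14}.
\]

\smallskip
Case 5: $T_5$ and $T_6$. In $T_6$, one factor of $\Pi_k$ has order at most $n-2$, so it is $O(\delta s^{-1})$ by \eqref{d4}. Also, \eqref{frame} gives
\[
s|\pa_vw|+|\pa_yw|+s^{-1}|\pa_tw|\lesssim s^{-1}(|\pa w|+|L_xw|)+s^{-2}|L_yw|\qquad\text{in }\Sigma .
\]
Hence both terms are bounded by sums of expressions
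\[
s^{-1}|Z^I\ga||Z^{I'}\ga|+s^{-2}|Z^I\ga|\,|\ga|_n,\qquad|I|\le n-1,\quad|I|+|I'|\le n .
\]
In the first product apply \eqref{d4} to the factor of lower order. In the second apply \eqref{d3}. Both are $O(\delta s^{-2}|\ga|_n)$.
\end{proof}

\subsection{Conclusion}
The words commute with $\square$. By Lemmas \ref{lem:energy} and \ref{lem:F},
\[
E(\Ga\ga)\lesssim\ep+\delta^2,\qquad\cC(\Ga\ga)\lesssim\ep+\delta^2s^{\frac34},\qquad\Ga\in W_n .
\]
Choose $\Lambda$ large and then $\ep_0$ small. Then \eqref{boot} holds with $\delta/2$ in place of $\delta$. The set $\cK\cap\{s\le s_1\}$ is compact, the hyperboloids are uniformly spacelike in it, and $\ga,\pa\ga$ are bounded by \eqref{d3}. The usual continuation criterion for semilinear wave equations therefore applies. Thus the solution is global, and \eqref{boot} holds for all $s\ge s_0$.

To pass to flat time slices, use $dt\,dX=\frac st\,ds\,dX$:
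\[
\iint_{s\ge s_0}|\pa_t\Ga\ga|\,|\Ga F|\,dt\,dX\le\int_{s_0}^\infty E(\Ga\ga)\,\|\Ga F\|\,ds\lesssim\ep^3 .
\]
The region $s\le s_0$ is covered by local theory. The standard energy identity now gives \eqref{unif}.

Recall that $\psi=M\ga$ and that $M'=0$ for $u\ge R$. Poincar\'e's inequality in $x$ gives $\|\ga(t)\|_{L^2(u\le R)}\lesssim\|\pa_x\ga(t)\|_{L^2}$. Hence $\|\pa\psi(t)\|_{H^n}\lesssim\ep$. By \eqref{d2} and \eqref{d4}, $|\pa\psi|\lesssim\ep s^{-1}$ and $|\psi|\lesssim\ep s^{-1/4}$. As $s^2\ge t(t-r)$, this proves \eqref{decay}.

Finally, \eqref{null2} and \eqref{d2} bound the first term of \eqref{F} by $C\ep^2t^{-1}s^{-5/4}$. The other two terms are supported in $\Sigma$ and are $O(\ep^2s^{-4})$ by \eqref{frame}, \eqref{d2} and \eqref{d4}. So they obey the same bound. Consequently
\[
\|F(t)\|_{L^2(\R^2)}^2\lesssim\ep^4t^{-2}\int_0^{t-1}\big(t(t-r)\big)^{-\frac54}r\,dr\lesssim\ep^4t^{-\frac94}.
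\]
Thus $F\in L^1_tL^2_X$, and $\ga$ scatters by Duhamel's formula. This proves that (i) implies (ii) and all the additional conclusions.

\section{Proof of Theorem \ref{thm1}: necessity of the two conditions}

Assume (ii). In each of the two arguments below we first fix a pair of $C_c^\infty$ data for $\ga$, which determines $\rho$, and then multiply it by a small $\ep$. Constants may depend on this pair.

Let $\cA=\cK\cap\{r\ge t-R\}$, so that $\Sigma\subset\cA$. Write $\|\cdot\|_\cA$ for the $L^2$ norm on a slice $t=\mathrm{const}$ of $\cA$. For $w$ supported in $\cK$ and $t\ge2R$,
\begin{equation}\label{flat}
\|w\|_\cA+\sup_{u\le R}\|w\|_{L^2_y}\lesssim\|\pa w\|_\cA,\qquad
t\sup_{r\ge t-R}|w|^2\lesssim\|\pa w\|_\cA\big(\|\pa w\|_\cA+\|\pa\Omega w\|_\cA\big).
\end{equation}
These follow by integrating in $r$ or in $x$ over an interval of length at most $R$, and by the Sobolev inequality on the circle. Since $\Omega=L_y-N$, the bound \eqref{unif} yields
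\begin{equation}\label{flat2}
|\ga|+|\pa\ga|\lesssim\ep t^{-\frac12}\ \text{ in }\cA,\qquad
\big\||\ga|_1\big\|_\cA+\sup_{u\le R}\big\||\ga|_1\big\|_{L^2_y}\lesssim\ep .
\end{equation}
We use the moments $\mu_j[w](u,v)=\int y^jw\,dy$ for $j=0,1$. They satisfy
\begin{equation}\label{moment}
4\pa_u\pa_v\,\mu_j[w]=\mu_j[\square w].
\end{equation}

\subsection{The condition \eqref{N1}}
The linearization of \eqref{eqga} is
\[
\square w=G(u)w_y,\qquad G\eta=M^{-1}c(f)(f',M\eta).
\]
Suppose that $G\not\equiv0$, and pick $g\in C_c^\infty(\R;\R^m)$ with $\int Gg\,du\ne0$. By \eqref{moment}, $\mu_0[w]$ solves the free one-dimensional wave equation. We can therefore choose $C_c^\infty$ data for $w$ such that $\mu_0[w]=g(u)$. Then $4\pa_u\pa_v\mu_1[w]=-Gg$. Integrating in $u$ gives
\[
4\pa_v\mu_1[w](R,v)=-\int Gg\,du
\]
for large $v$, so $|\mu_1[w](R,v)|\gtrsim v$. Since $|y|\lesssim v^{1/2}$ in $\Sigma$, it follows that $\sup_y|w(R,v,y)|\gtrsim1$ for large $v$.

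Now let $\ga$ solve \eqref{eqga} with $\ep$ times the data of $w$. As $\ep\to0$, $\ga/\ep\to w$ uniformly on bounded time intervals. Hence \eqref{flat2} gives $|w|\lesssim t^{-1/2}$ in $\Sigma$, a contradiction.

\subsection{The condition \eqref{N2}}
Since \eqref{N1} holds, \eqref{eqga} takes the form
\[
\square\ga=\lambda(u)(\ga,\ga_y)+F .
\]
Here $F$ has the structure \eqref{F}, and $\lambda(u)$ is bilinear and vanishes outside the support of $f'$. Condition \eqref{N2} is equivalent to $\lambda\equiv0$. Suppose that $\lambda(u_0)\ne0$.

There is $\Phi\in C_c^\infty(\R;\R^m)$ such that
\[
\Theta:=-2\int_{-\infty}^{u_0}(u_0-U)^{\frac12}\,\lambda(u_0)\big(\Phi(U),\Phi'(U)\big)\,dU\ne0 .
\]
Indeed, choose $\Phi$ with $\lambda(u_0)(\Phi,\Phi')\not\equiv0$. Convolution with $U_+^{1/2}$ is injective on $C_c^\infty$, so some translate of $\Phi$ has $\Theta\ne0$.

By Lemma \ref{lem:exact}, $[\Phi]$ is a free wave where $\tv>0$. Multiply its Cauchy data by a cut-off in $u$ which equals one on a left half-line containing the support of $f'$ and vanishes for large $u$. Take $v_0$ so large that $\tv\ge1$ wherever the cut-off is nonzero on the initial slice. The resulting data are in $C_c^\infty(\R^2)$.

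Let $\ga$ and $\ga_0$ be the nonlinear and the free solution with $\ep$ times these data. By finite speed of propagation, $\ga_0=\ep[\Phi]$ on $\{u=u_0\}$. A change of variables gives
\begin{equation}\label{Theta}
\int y\,\lambda(u_0)(\ga_0,\pa_y\ga_0)\,dy=\ep^2\,\tv^{-\frac12}\,\Theta\qquad\text{on }\{u=u_0\}.
\end{equation}

We next compare $\ga$ with $\ga_0$. In $\cA$ we have $s^2\lesssim t$. So \eqref{frame}, \eqref{null1} and \eqref{flat2} give
\begin{equation}\label{F1}
|F|\lesssim\ep t^{-\frac32}|\ga|_1\ \text{ in }\cA,\qquad\sup_{u\le R}\|\ga_y\|_{L^2_y}\lesssim\ep t^{-\frac34}.
\end{equation}
It follows that $\|\square\ga\|_\cA\lesssim\ep^2t^{-5/4}$. Put $w=\ga-\ga_0$. Local theory gives $\|\pa w\|_\cA\lesssim\ep^2$ at $t=2R$. By the energy inequality outside the outgoing cone $r=t-R$, this bound persists for all $t\ge2R$. Also $\|\pa\Omega w\|_\cA\lesssim\ep$. Hence \eqref{flat} gives $|w|\lesssim\ep^{3/2}t^{-1/2}$ in $\cA$. Integrating by parts on $\{u=u_0\}$, we get
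\[
\int y\big(\lambda(\ga,\ga_y)-\lambda(\ga_0,\pa_y\ga_0)\big)dy
=\int\big(\lambda(w,y\ga_y)-\lambda(\pa_y(y\ga_0),w)\big)dy=O(\ep^{\frac52}t^{-\frac12}),
\]
because $y\ga_y$ and $\pa_y(y\ga_0)$ are $O(\ep)$ in $L^1_y$. By \eqref{flat2} and \eqref{F1}, $\mu_1[F]=O(\ep^2t^{-3/4})$. Combining these bounds with \eqref{moment} and \eqref{Theta} yields
\[
4\pa_v\pa_u\mu_1[\ga](u_0,v)=\ep^2v^{-\frac12}\big(\Theta+O(\ep^{\frac12})+O(v^{-\frac14})\big).
\]
Fix $\ep$ small. Then $|\pa_u\mu_1[\ga](u_0,v)|\gtrsim\ep^2v^{1/2}$ for large $v$. On the other hand, $2L_y-N=v\pa_y+2y\pa_u$, so \eqref{flat2} gives
\[
2|\pa_u\mu_1[\ga](u_0,v)|=\Big|\int(2L_y-N)\ga\,dy\Big|\lesssim\ep v^{\frac14}.
\]
This contradiction completes the proof of Theorem \ref{thm1}. \qed

\subsection{Proof of Corollary \ref{cor}}
If only $Q_0$ appears, then $c\equiv0$ for every direction of propagation, and Theorem \ref{thm1} applies.

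Conversely, $f$ and $f'$ can be prescribed freely at one point. So if all plane waves have property (ii), then \eqref{N1} forces $c\equiv0$ for every direction $(\cos\theta,\sin\theta)$. Let $C^{\alpha\beta}$ be the coefficient of $Q_{\alpha\beta}(\phi^j,\phi^k)$ in one of the equations, where $\alpha<\beta$ and $j<k$. The vanishing of $c$ means
\[
-C^{01}\sin\theta+C^{02}\cos\theta-C^{12}=0\qquad\text{for all }\theta .
\]
Hence all $C^{\alpha\beta}$ vanish.

For wave maps, embed the target isometrically in $\R^m$. The image of $f$ is compact, and near it we extend the second fundamental form smoothly to $\R^m$. The wave map equation then has the form \eqref{eq} with only $Q_0$. \qed

\section{Proof of Theorem \ref{thm2}}

In \eqref{example} the form $Q_{uy}$ does not involve $\phi^1$, so \eqref{N1} holds. We return to the initial time $t=0$ and use Lemma \ref{lem:exact} with $\tv=v+4$. Then $\tau\ge0$ in the region $\{t\ge0,\ u\le3\}$.

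\subsection{Exact reduction}
Put $\beta(u)=1+\kappa u\chi(u)$. Let $\Phi=\ep\Phi_0(U)$, where $\Phi_0$ is smooth, vanishes for $U\le-1$ and equals one for $U\ge0$. In $\{t\ge0,\ u\le3\}$ we look for a solution of the form
\begin{equation}\label{ansatz}
\phi^1=\log\beta(u),\qquad\phi^2=\beta(u)[\Phi],\qquad\phi^3=\{z\},\qquad\phi^4=[a].
\end{equation}
We require that $a=z=0$ for $U\le0$ and that $p=a_U$ is supported in $0\le U\le2$.

The first equation of \eqref{example} is clear. The second holds because $\square\phi^2=4\beta'\pa_v[\Phi]=4\pa_u\phi^1\,\pa_v\phi^2$. On the support of $p$ we have $0\le U\le u\le3$, hence $\beta'\Phi=\kappa\ep$ there. By Lemma \ref{lem:exact}, the last two equations are satisfied if
\begin{equation}\label{reduced}
2z_\tau+z=\kappa\ep\,a,\qquad4p_\tau=zp,\qquad a(\tau,U)=\int_0^Up(\tau,U')\,dU' .
\end{equation}
Fix $g\in C_c^\infty((0,2))$ with $g\ge0$ and $g=1$ on $[\frac12,1]$. We impose $p=\ep g$ and $z=0$ at $\tau=0$.

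System \eqref{reduced} is an ordinary differential equation for a pair of bounded continuous functions of $U$, with $p$ supported in $[0,2]$. Its right side is locally Lipschitz. Let $[0,\tau_*)$ be the maximal interval of existence. On this interval
\begin{equation}\label{int}
z(\tau,U)=\frac{\kappa\ep}2\int_0^\tau e^{-\frac{\tau-\sigma}2}a(\sigma,U)\,d\sigma,\qquad
p(\tau,U)=\ep g(U)\exp\Big(\frac14\int_0^\tau z(\sigma,U)\,d\sigma\Big).
\end{equation}
Since $a$ has one more $U$-derivative than $p$, these formulas show by induction that the solution is smooth. For small $\ep$, a continuity argument gives $\tau_*>2$ and $p\le2\ep g$ on $[0,2]$. The same induction then shows that every derivative of $a$ and $z$ is $O(\ep)$ for $\tau\in[0,2]$.

By \eqref{int}, $p,a,z\ge0$, and $a$ is nondecreasing in both variables. If $a(\tau,2)$ stays bounded on a finite interval, then so do $z$ and $p$. Therefore
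\begin{equation}\label{crit}
\tau_*<\infty\quad\Longrightarrow\quad a(\tau,2)\to\infty\ \text{ as }\tau\uparrow\tau_* .
\end{equation}

\subsection{Blow-up of the profiles}

\begin{lem}\label{lem:blow}
We have $\tau_*\le512\,\kappa^{-1}\ep^{-2}$.
\end{lem}

\begin{proof}
Let $T=256\,\kappa^{-1}\ep^{-2}\ge4$, and suppose that $\tau_*>2T$. Set
\[
\tau_k=2T(1-2^{-k}),\qquad U_k=1-2^{-k-2},\qquad a_k=a(\tau_k,U_k).
\]
We claim that $a_k\ge\frac\ep48^k$ for all $k\ge0$. This is true for $k=0$ by the choice of $g$.

Assume the claim for $k$. For $U\ge U_k$ and $\tau\ge\tau_k$, monotonicity and \eqref{int} give
\[
z(\tau,U)\ge\kappa\ep\,a_k\big(1-e^{-(\tau-\tau_k)/2}\big).
\]
The interval $[\tau_k,\tau_{k+1}]$ has length $T2^{-k}$. On its second half the last factor is at least $1-e^{-2^{-k}}\ge2^{-k-1}$. Hence
\[
\frac14\int_0^{\tau_{k+1}}z(\sigma,U)\,d\sigma\ge\frac{\kappa\ep\,a_kT}{16\cdot4^k}\ge4\cdot2^k\ge(k+1)\log16 .
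\]
So $p(\tau_{k+1},U)\ge\ep16^{k+1}$ on $[U_k,U_{k+1}]$, an interval of length $2^{-k-3}$. It follows that
\[
a_{k+1}\ge\ep\,2^{-k-3}16^{k+1}=\frac\ep48^{k+1},
\]
and the claim is proved. But $a_k\le a(2T,1)<\infty$ for all $k$, a contradiction.
\end{proof}

\subsection{The Cauchy problem}
The last three components of \eqref{ansatz} vanish for $U\le-1$; we understand them to be zero there for all $\tau$. Consider their support in $\{t=0,\ u\le3\}$. There $u=-x$ and $\tv=4-u$, so
\[
-1\le u\le3,\qquad0\le\tau\le\log5<2,\qquad y^2\le(u+1)(4-u)\le\tfrac{25}4 .
\]
Multiply the Cauchy data of these three components by a fixed smooth function of $u$ which equals one for $u\le2$ and vanishes for $u\ge\frac52$. Leave $\phi^1$ unperturbed. This defines $\psi_0,\psi_1\in C_c^\infty$, supported in $\{r\le4\}$ and of size $O_k(\ep)$ in every $C^k$.

Both $u$ and $v$ are nondecreasing along future-directed causal curves. Hence the set
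\[
\mathcal D=\{t\ge0,\ u\le2,\ \tv<e^{\tau_*}\}
\]
contains the backward light cone, within $t\ge0$, of each of its points. By local uniqueness, the solution with data \eqref{data} coincides with \eqref{ansatz} in $\mathcal D$ for as long as it exists. On the null ray $u=2$, $y=0$ we have $U=2$ and $t=\frac12e^\tau-1$. By \eqref{crit} and Lemma \ref{lem:blow},
\[
\phi^4=e^{-\tau/2}a(\tau,2)\to\infty\qquad\text{as }t\uparrow\tfrac12e^{\tau_*}-1 .
\]
The smooth solution therefore ceases to exist no later than the time $\frac12e^{\tau_*}-1<\exp(512\,\kappa^{-1}\ep^{-2})$. \qed

\end{document}
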